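\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathsf{C}}
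\newcommand{\OO}{\mathsf{O}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\spn}{span}

\title{Point-finite and star-finite coverings by balls in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 46B03; Secondary 46B04, 52A05}
\keywords{Covering by balls, Point-finite covering, Star-finite covering, Renorming}

\begin{document}
\begin{abstract}
De Bernardi, Russo, Sezgek, and Somaglia proved that $\ell_1(\kappa)$ has no star-$n$-finite covering by balls when $\aleph_0\leq\kappa<2^{\aleph_0}$. We show that $\ell_1(\kappa)$ has a point-finite covering by balls if and only if $\kappa^{\aleph_0}=\kappa$; in particular, $\ell_1$ has no star-finite one. This depends on the exact norm: there are norms on $\ell_1$, arbitrarily close to the usual one, that do admit a star-finite covering by balls. No infinite-dimensional separable Banach space with such a covering was known. We also construct an infinite-dimensional separable normed space with a tiling by unit balls, each of which meets at most two others.
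\end{abstract}
\maketitle

\section{Introduction}
In 1981 Klee \cite{Klee} covered $\ell_1(\kappa)$ by mutually disjoint closed balls of radius $1$, for infinite cardinals with $\kappa^{\aleph_0}=\kappa$. It is natural to ask how much of this survives in smaller spaces once disjointness is relaxed. A covering is \emph{star-$n$-finite} if each member meets at most $n$ others, \emph{star-finite} if each member meets finitely many others, and \emph{point-finite} if each point lies in finitely many members. Each of these conditions implies the next.

Most known obstructions come from rotundity or smoothness. Point-finite coverings by balls were excluded for $\ell_2$ in \cite{FZ14}, for separable infinite-dimensional Banach spaces that are uniformly rotund and uniformly smooth in \cite{FLZ}, and for such spaces of density less than $2^{\aleph_0}$ in \cite{DB}. Star-finite ones were excluded in \cite{DSV} for infinite-dimensional LUR or uniformly Fr\'echet smooth Banach spaces, and for $c_0(\kappa)$. As for $\ell_1(\kappa)$, it has no locally finite covering by balls, \cite{FZ06}. De Bernardi, Russo, Sezgek, and Somaglia \cite[Theorem~A]{DRSS} proved that, for infinite $\kappa<2^{\aleph_0}$, it has neither tilings by balls nor star-$n$-finite coverings by balls. They left the star-finite case open, even for $\ell_1$. More recently, Koszmider and Szewczak \cite{KS} excluded a class of disjoint tilings, including those by unit balls, for uncountable $\kappa$ of countable cofinality.

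Our first result strengthens the covering part of \cite[Theorem~A]{DRSS} from star-$n$-finite to point-finite coverings, and determines the exact range of cardinals.

\begin{mainth}\label{A}
For an infinite cardinal $\kappa$ and $n\in\N$, the following are equivalent:
\begin{enumerate}
\item $\kappa^{\aleph_0}=\kappa$;
\item $\ell_1(\kappa)$ admits a star-$n$-finite covering by balls;
\item $\ell_1(\kappa)$ admits a star-finite covering by balls;
\item $\ell_1(\kappa)$ admits a point-finite covering by balls.
\end{enumerate}
\end{mainth}

The proof, in Section~\ref{sec:A}, also excludes point-finite coverings by balls in all separable octahedral Banach spaces, such as $L_1[0,1]$ and $C[0,1]$.

In \cite{DRSS} the space $\ell_1$ is a test case for a more general problem: does any infinite-dimensional separable Banach space have a star-finite covering by balls? All the results above point to a negative answer. We show that the answer is positive, and that an arbitrarily small change of the norm of $\ell_1$ suffices.

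\begin{mainth}\label{B}
Let $\aleph_0\leq\kappa\leq2^{\aleph_0}$ and $0<\theta<1$. There is a norm $\nn\cdot$ on $\ell_1(\kappa)$ with $\theta\|\cdot\|_1\leq\nn\cdot\leq\|\cdot\|_1$ such that $(\ell_1(\kappa),\nn\cdot)$ admits a countable star-finite covering by balls.
\end{mainth}

This is proved in Section~\ref{sec:B}. Completeness is the difficulty: normed spaces of countable dimension always have star-finite coverings by balls \cite[Theorem~2.12]{DSV}, and $c_{00}$ even has a star-finite tiling by balls \cite[Theorem~B]{DRSS}. Our covering is not claimed to be a tiling, and we obtain no bound on its radii or on the number of neighbours of a ball.

Finally, it is suggested in \cite{DRSS} that no infinite-dimensional separable normed space should have a star-$n$-finite covering by balls. In Section~\ref{sec:C} we give an incomplete counterexample, with the least possible $n$.

\begin{mainth}\label{C}
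There is a normed space of dimension $\aleph_0$ that admits a star-$2$-finite tiling by balls of radius $1$.
\end{mainth}

\section{Preliminaries}
All spaces are real. A \emph{ball} is a closed ball $B=B(c,r)$ with $r>0$, and we write $c(B)$ and $r(B)$ for its centre and radius. Singletons are called \emph{degenerate balls} and are allowed only where we say so. The \emph{depth} of $x$ in $B$ is
\[ \delta_B(x)\coloneqq r(B)-\|x-c(B)\|. \]
It is a $1$-Lipschitz function of $x$, non-negative exactly on $B$. A \emph{tiling} by balls is a covering by balls with mutually disjoint interiors. For a family $\B$ we put $\B_x\coloneqq\{B\in\B\colon x\in B\}$. We call $\B$ \emph{boundedly finite} if each bounded set meets only finitely many of its members; such a family is countable.

A point-finite family of balls in $\X$ has at most $\dens(\X)$ members, because each of them contains a point of a fixed dense set.

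A normed space $\X$ is \emph{octahedral} \cite{God} if, for each finite-dimensional subspace $F$ and each $\eta>0$, there is a unit vector $e$ with $\|y+te\|\geq(1-\eta)(\|y\|+|t|)$ for all $y\in F$ and $t\in\R$. In $\ell_1$ one can take a sufficiently late vector of the canonical basis.

\section{Proof of Theorem \ref{A}}\label{sec:A}
We construct a path whose steps have geometrically decreasing length. When the path first enters a ball, its depth there is at most the length of the last step. The remaining steps add up to twice that length, which is enough to leave the ball.

\begin{proposition}\label{prop:oct}
An octahedral Banach space has no countable point-finite covering by possibly degenerate balls.
\end{proposition}

\begin{proof}
Let $\B=\{B_1,B_2,\dots\}$ be point-finite. Put $x_0=0$ and take $\e_0>0$ with $\delta_B(0)\leq\e_0$ for all $B\in\B$. Let $\e_n\coloneqq(2/3)^n\e_0$, so that $\sum_{j>n}\e_j=2\e_n$. Given $x_0,\dots,x_n$, the family $\mathcal F_n\coloneqq\{B_1,\dots,B_n\}\cup\B_{x_0}\cup\dots\cup\B_{x_n}$ is finite. By octahedrality there is $x_{n+1}$ with $\|x_{n+1}-x_n\|=\e_{n+1}$ and
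\[ \delta_B(x_{n+1})\leq\delta_B(x_n)-\tfrac34\e_{n+1}\qquad(B\in\mathcal F_n). \]
Let $x\coloneqq\lim x_n$. Given $B\in\B$, let $n$ be least with $B\in\mathcal F_n$. Either $n=0$ or $x_{n-1}\notin B$, so $\delta_B(x_n)\leq\e_n$. Hence $\delta_B(x)\leq\e_n-\frac32\e_n<0$, and $x$ is not covered.
\end{proof}

\begin{lemma}\label{lem:tree}
If $\kappa$ is uncountable and $\B$ is a point-finite covering of $\ell_1(\kappa)$ by balls, then $\kappa^{\aleph_0}\leq|\B|\cdot2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Define $\e_n$ as above, and fix disjoint uncountable sets $A_s\subseteq\kappa$ indexed by the finite sequences $s$ in $\kappa$. Put $x_\emptyset=0$. For $s$ of length $n\geq1$, choose $\alpha_s\in A_s$ outside the supports of the centres of the finitely many balls that contain some $x_{s|j}$, $j<n$. Put $x_s\coloneqq x_{s|n-1}+\e_ne_{\alpha_s}$. For $g\in\kappa^\N$ let $x_g\coloneqq\lim x_{g|n}$.

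Suppose that $x_g\in B\in\B$. If $B$ contained some $x_{g|n}$, then for the least such $n$ we would have $\delta_B(x_g)=\delta_B(x_{g|n})-2\e_n\leq-\e_n$. So $B$ contains no $x_{g|n}$. It follows that the support of $c(B)$ contains $\alpha_{g|n}$ for infinitely many $n$, since otherwise $\delta_B(x_g)\leq\delta_B(x_{g|n})<0$ for large $n$. This infinite subset of a fixed countable set determines $g$. Thus each $B$ contains $x_g$ for at most $2^{\aleph_0}$ sequences $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Klee's theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Let $\B$ be as in (iv), so that $|\B|\leq\kappa$. If $\kappa\geq2^{\aleph_0}$, Lemma~\ref{lem:tree} gives (i).

To exclude $\kappa<2^{\aleph_0}$ we use the reduction from \cite{DB,DRSS}. The non-empty traces of members of $\B$ on a coordinate subspace $\ell_1\subseteq\ell_1(\kappa)$ are possibly degenerate balls of $\ell_1$, and they form a point-finite covering. Only countably many traces are non-degenerate. The points that these miss form a Borel subset of $\ell_1$ of cardinality at most $\kappa<2^{\aleph_0}$. This set is countable, as uncountable Borel subsets of Polish spaces have cardinality $2^{\aleph_0}$ \cite[Theorem~13.6]{Kechris}. So countably many traces cover $\ell_1$, contrary to Proposition~\ref{prop:oct}.
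\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}
We design the covering first, among the continuous functions on the branches of a tree, and then fit a norm to it. The covering is built on certain sets called cells. A prescribed bounded part of a cell is covered by a sequence of layers, each meeting at most four others (Lemma~\ref{lem:cover}). The rest of the cell is partitioned into new cells, and the process is repeated with a larger bounded part. The norm (Proposition~\ref{prop:norm}) makes each layer a boundedly finite union of balls, and rules out the functions that oscillate enough to fall between consecutive layers. These two requirements are compatible provided that the inequalities defining the layers change sign rarely, and the definition of a cell keeps track of this.

\subsection{Boxes and layers}
For $h\in\N$ put
\[ k(h)\coloneqq3^{h^2},\qquad s(h)\coloneqq13h+26,\qquad K(h)\coloneqq2s(h)+1, \]
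and fix $h_*\geq2$ such that
\begin{equation}\label{eq:hstar}
\frac{2K(h)+4}{k(h)-2}\leq\frac1{6k(h-1)}\qquad(h\geq h_*).
\end{equation}
A \emph{node} is a sequence of integers $\nu=(l,i_1,\dots,i_n)$ with $n\geq0$, $l\geq1$, and $1\leq i_r\leq k(l+r-1)$. Its \emph{height} is $|\nu|\coloneqq l+n$, and its \emph{children} are the nodes $\nu i$, $1\leq i\leq k(|\nu|)$. A node $\mu$ is \emph{below} $\nu$ if it extends $\nu$; \emph{equality is allowed}. Two nodes are \emph{comparable} if one is below the other. Let $\Omega$ be the set of infinite branches, with the topology generated by the sets $[\nu]$ of branches through $\nu$. Thus $\Omega$ is the disjoint union of the Cantor sets $[l]$, $l\in\N$. Let $C(\Omega)$ be the space of all continuous real functions on $\Omega$. For $x\in C(\Omega)$ and $\sigma=\pm1$ put
\[ \Osc_\nu(x)\coloneqq\sum_i\Bigl(\max_{[\nu i]}x-\min_{[\nu i]}x\Bigr),\qquad
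W_{\nu,\sigma}(x)\coloneqq\sum_i\Bigl(\max_{[\nu i1]}\sigma x-\min_{[\nu i2]}\sigma x\Bigr). \]
The functional $W_{\nu,\sigma}$ is sublinear and $|W_{\nu,\sigma}|\leq\Osc_\nu$. It is linear on the functions that are constant on each $[\nu i1]$ and each $[\nu i2]$.

The \emph{closed atom} and the \emph{open atom} with node $\nu$, sign $\sigma$, and threshold $a\in\R$ are
\begin{align*}
\CC(\nu,\sigma,a)&\coloneqq\{x\in C(\Omega)\colon\sigma(x-a)\geq0\text{ everywhere on }[\nu]\},\\
\OO(\nu,\sigma,a)&\coloneqq\{x\in C(\Omega)\colon\sigma(x-a)>0\text{ somewhere on }[\nu]\}.
\end{align*}
The complement of $\CC(\nu,\sigma,a)$ is $\OO(\nu,-\sigma,a)$. When applied to atoms, the words height, below, and comparable refer to their nodes.

A \emph{box} is a finite set of closed atoms; it also stands for their intersection. It is \emph{consistent} if any two of its atoms with opposite signs are incomparable. A node is \emph{mixed} for a box if the box has atoms of both signs below it. A box is \emph{sparse} if it is consistent and each node $\nu$ has at most $s(|\nu|)$ mixed children.

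\begin{definition}
A \emph{layer} $\omega=(\Q,h,\I,L,R)$ consists of a finite family $\Q$ of sparse boxes, an integer $h\geq h_*$, a finite set $\I$ of nodes $I$ of height $h$, each with a sign $\sigma_I$, an infinite set $L\subseteq\N\setminus\{1\}$, and a number $R>0$, such that:
\begin{enumerate}[label={\rm(L\arabic*)}]
\item each $Q\in\Q$ has at most two atoms below any given node of height $h$;
\item if an atom of some $Q\in\Q$ is comparable with $I\in\I$, its node has the form $Ii1$ or $Ii2$;
\item all nodes that occur in $\Q$ or $\I$ have first entry less than $\min L$.
\end{enumerate}
We write $W_I\coloneqq W_{I,\sigma_I}$, $H_\omega\coloneqq\bigcup_{Q\in\Q}Q\subseteq C(\Omega)$, and $\Gamma_\omega\coloneqq\bigcap_{l\in L}\CC(l,1,-R)$.
\end{definition}

\subsection{The norm}
We first associate a function with each box of a layer. It will give the direction in which the centres of the covering balls lie. Let $Z_Q$ be the union of the sets $[\nu]$ over the nodes $\nu$ of the atoms of $Q$.

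\begin{lemma}\label{lem:pattern}
Let $(\Q,h,\I,L,R)$ be a layer, let $\gamma\coloneqq1/(6k(h-1))$, and let $Q$ be a member of $\Q$ or the box with no atoms. There is $u_Q\in C(\Omega)$, locally constant and constant on all $[Ii1]$ and $[Ii2]$ $(I\in\I)$, such that:
\begin{enumerate}
\item $u_Q=\sigma$ on $[\nu]$ for each atom $\CC(\nu,\sigma,a)$ of $Q$, and $|u_Q|\leq1-\gamma$ off $Z_Q$;
\item $W_I(u_Q)=-2K(h)$ for all $I\in\I$;
\item $\Osc_\nu(u_Q)\leq K(|\nu|)$ whenever $|\nu|\neq h$, with strict inequality if $Q$ has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Each branch has a first node $\mu$ that is not mixed. On $[\mu]$ let $v$ be the common sign of the atoms of $Q$ below $\mu$, or $1$ if there are none. Then $v$ is constant on $[\nu]$ whenever $\nu$ is not mixed, so $\Osc_\nu(v)\leq2s(|\nu|)$ for every $\nu$. By consistency, the node $\nu$ of an atom is not mixed, and $v$ equals the sign of that atom on $[\nu]$.

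Let $w\coloneqq v$ on $Z_Q$ and $w\coloneqq(1-2\gamma)v$ elsewhere. Then $w$ is constant on $[\mu]$ if no atom lies strictly below $\mu$. By (L1), $\Osc_\nu(w)\leq4$ for $|\nu|\geq h$, and so $|W_I(w)|\leq4$. For each $I\in\I$, at least $k(h)-2$ of the sets $[Ii2]$ are disjoint from $Z_Q$. Add to $w$ on these sets the constant that makes $W_I$ equal to $-2K(h)$; by \eqref{eq:hstar} its modulus is at most $\gamma$. The resulting function $u_Q$ satisfies (i) and (ii). If $|\nu|>h$, then $\Osc_\nu(u_Q)=\Osc_\nu(w)\leq4$. If $|\nu|<h$, then $|u_Q-v|\leq3\gamma$ gives $\Osc_\nu(u_Q)\leq\Osc_\nu(v)+1$. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:norm}
Let $J$ be a countably infinite family of layers $\omega=(\Q_\omega,h_\omega,\I_\omega,L_\omega,R_\omega)$, with distinct heights $h_\omega$ and disjoint sets $L_\omega$. Let $\aleph_0\leq\kappa\leq2^{\aleph_0}$ and $\frac12\leq\theta<1$. There are a norm $\theta\|\cdot\|_1\leq\nn\cdot\leq\|\cdot\|_1$ on $\ell_1(\kappa)$ and a linear map $T\colon\ell_1(\kappa)\to C(\Omega)$ with $\|Tx\|_\infty\leq\nn x$ such that, for each $\omega\in J$:
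\begin{enumerate}
\item if $Tx\in\Gamma_\omega$ and $I\in\I_\omega$, then $W_I(Tx)\leq2K(h_\omega)R_\omega$;
\item $T^{-1}(H_\omega\cap\Gamma_\omega)$ is the union of a boundedly finite family of $\nn\cdot$-balls.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\omega$, and put $\Omega_\omega'\coloneqq\bigcup_{l<\min L_\omega}[l]$ and $\Omega_\omega\coloneqq\bigcup_{l\in L_\omega}[l]$. Restrict the functions from Lemma~\ref{lem:pattern} to $\Omega'_\omega$. Choose a finite partition $\mathcal P_\omega$ of $\Omega'_\omega$ into sets $[\nu]$ that includes all $[Ii1]$ and $[Ii2]$ $(I\in\I_\omega)$. By (L2), we can take it so fine that these functions, and the indicator functions of the sets $[\nu]$ for all atoms in $\Q_\omega$, are $\mathcal P_\omega$-measurable. Let $\mathcal A_\omega$ be the affine space of $\mathcal P_\omega$-measurable $u$ with $W_I(u)=-2K(h_\omega)$ for all $I\in\I_\omega$. The conditions
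\begin{equation}\label{eq:tame}
\|u\|_\infty\leq1,\qquad\Osc_\nu(u)\leq K(|\nu|)\quad\text{whenever }[\nu]\subseteq\Omega'_\omega\text{ and }|\nu|\neq h_\omega
\end{equation}
hold for every $u_Q$. They also hold on a neighbourhood, in $\mathcal A_\omega$, of the function associated with the box with no atoms, since only finitely many $\Osc_\nu$ are non-zero on $\mathcal A_\omega$. So there is a finite set $\mathcal U_\omega\subseteq\mathcal A_\omega$ of functions satisfying \eqref{eq:tame} that contains every $u_Q$ and affinely spans $\mathcal A_\omega$.

\smallskip\noindent\emph{The space.}
Let $\mathbb I_\omega\coloneqq\{\omega\}\times\mathcal U_\omega\times\{1,2\}$, and let $\mathbb I$ be a set of cardinality $\kappa$ containing all $\mathbb I_\omega$. The product $\{-1,1\}^{\mathbb I}$ is separable, by the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem~2.3.15]{Eng}. Choose $\zeta_l\in\{-1,1\}^{\mathbb I}$, $l\in\N$, so that, for each $\omega$, each point of a fixed countable dense set equals $\zeta_l$ for infinitely many $l\in L_\omega$.

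We define functions $f_j$, $j\in\mathbb I$, on $\Omega^*\coloneqq\Omega\cup(J\times\{1,2\})$. If $j=(\omega,u,i)\in\mathbb I_\omega$, let $f_j=u$ on $\Omega'_\omega$ and $f_j=1$ on $\Omega_\omega\cup\{(\omega,i)\}$. For every $j\in\mathbb I$, the values not yet defined are $f_j=\theta\zeta_l(j)$ on $[l]$ and $f_j=0$ on $J\times\{1,2\}$.

For $\xi\in\ell_1(\mathbb I)$ put $x\coloneqq\sum_j\xi_jf_j$ and
\[ t_\omega\coloneqq\sum_{j\in\mathbb I_\omega}\xi_j=x(\omega,1)+x(\omega,2),\qquad\tau_\omega\coloneqq\sum_{j\notin\mathbb I_\omega}|\xi_j|. \]
Given a finite set $A\subseteq\mathbb I\setminus\mathbb I_\omega$, there is $l\in L_\omega$ such that $\xi_jf_j=-\theta|\xi_j|$ on $[l]$ for all $j\in A$. Hence
\begin{equation}\label{eq:inf}
\inf_{\Omega_\omega}x\leq t_\omega-\theta\tau_\omega.
\end{equation}
Along an enumeration of $J$ we have $t_\omega\to0$ and $\tau_\omega\to\|\xi\|_1$. Therefore $\nn\xi\coloneqq\sup_{\Omega^*}|x|$ satisfies $\theta\|\xi\|_1\leq\nn\xi\leq\|\xi\|_1$. From now on we identify $\xi$ with $x$, and we let $Tx\coloneqq x|_\Omega$. Let $\Y_\omega\coloneqq\spn\{f_j\colon j\in\mathbb I_\omega\}$. By \eqref{eq:inf},
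\begin{equation}\label{eq:tail}
\dist(x,\Y_\omega)\leq\tau_\omega\leq2(t_\omega+R_\omega)\qquad\text{whenever }Tx\in\Gamma_\omega.
\end{equation}

\smallskip\noindent\emph{Proof of} (i).
Let $I\in\I_\omega$. As the heights of the layers are distinct, \eqref{eq:tame} gives $\Osc_I(f_j)\leq K(h_\omega)$ for all $j\notin\mathbb I_\omega$. By sublinearity and \eqref{eq:tail},
\[ W_I(Tx)\leq-2K(h_\omega)t_\omega+K(h_\omega)\tau_\omega\leq2K(h_\omega)R_\omega. \]

\smallskip\noindent\emph{Proof of} (ii).
It suffices to treat $T^{-1}(Q\cap\Gamma_\omega)$ for one $Q\in\Q_\omega$. For $i\in\{1,2\}$ and integers $n\geq-R_\omega-1$, let
\[ D_{n,i}\coloneqq\{x\in T^{-1}(Q\cap\Gamma_\omega)\colon x(\omega,i)\geq n\},\qquad
D'_{n,i}\coloneqq\{x\in D_{n,i}\colon t_\omega\leq2n+2\}. \]
The sets $D'_{n,i}$ cover $T^{-1}(Q\cap\Gamma_\omega)$: take for $n$ the integer part of $\max_ix(\omega,i)$, and note that $t_\omega\geq-R_\omega$ by \eqref{eq:tail}. A bounded set meets only finitely many $D_{n,i}$. So it is enough to cover $D'\coloneqq D'_{n,i}$ by a boundedly finite family of balls contained in $D\coloneqq D_{n,i}$.

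Let $f\coloneqq f_{(\omega,u_Q,i)}$ and $Z\coloneqq Z_Q\cup\Omega_\omega\cup\{(\omega,i)\}$. Then $|f|=1$ on $Z$, and $|f|\leq1-\eta$ off $Z$ for some $\eta\in(0,1)$. Let $Z_1,\dots,Z_p$ list the members of $\mathcal P_\omega$ contained in $Z_Q$, together with $\Omega_\omega$ and $\{(\omega,i)\}$. For suitable $a_1,\dots,a_p$,
\[ D=\{x\colon fx\geq a_r\text{ on }Z_r\text{ for }r=1,\dots,p\}. \]
For $y\in\Y_\omega$ the product $fy$ is constant on each $Z_r$; let $\pi(y)\in\R^p$ list its values.

The map $\pi$ is onto. Indeed, as $\mathcal U_\omega$ affinely spans $\mathcal A_\omega$, some $y\in\Y_\omega$ equals $t$ on $\Omega_\omega$ and $g$ on $\Omega'_\omega$ whenever $g$ is $\mathcal P_\omega$-measurable and $W_I(g)=-2K(h_\omega)t$ for all $I\in\I_\omega$. These equations restrict neither $t$ nor $g|_{Z_Q}$, because for each $I$ some $[Ii2]$ is disjoint from $Z_Q$. The value at $(\omega,i)$ can then be adjusted by a multiple of $f_{(\omega,u_Q,1)}-f_{(\omega,u_Q,2)}$.

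Take a basis of $\Y_\omega$ consisting of preimages of the unit vectors of $\R^p$ and a basis of $\ker\pi$. Let $\Lambda$ be the lattice it generates, translated by a preimage of $(a_r)_r$. By \eqref{eq:tail} there is $C>0$ such that each $x\in D'$ is within distance $C$ of some $y\in\Y_\omega$. The integers $m_r\coloneqq\lfloor\inf_{Z_r}fx-a_r\rfloor$ are non-negative, and $|a_r+m_r-\pi(y)_r|\leq C+1$. Rounding the coordinates of $y$ along $\ker\pi$, we find $z\in\Lambda$ with $\pi(z)=(a_r+m_r)_r$ and $\nn{x-z}\leq C'$, where $C'>0$ does not depend on $x$. Then $z\in D$, and $f\cdot(x-z)\geq0$ on $Z$.

Put $\varrho\coloneqq C'/\eta$. On $Z$ we have $|x-z-\varrho f|=|f\cdot(x-z)-\varrho|\leq\varrho$, and off $Z$ we have $|x-z-\varrho f|\leq C'+(1-\eta)\varrho=\varrho$. Thus the boundedly finite family $\{B(z+\varrho f,\varrho)\colon z\in\Lambda\cap D\}$ covers $D'$. Its members lie in $D$, since each $x'\in B(z+\varrho f,\varrho)$ satisfies $fx'\geq fz$ on $Z$.
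\end{proof}

\subsection{Cells}
In this subsection we work in $C(\Omega)$, and no norm is involved.

A \emph{formula} with root $\rho$ and sign $\sigma$ is either an atom with node $\rho$ and sign $\sigma$, or the union or the intersection of $r\geq1$ formulas of sign $\sigma$ whose roots are distinct children of $\rho$. The nodes at which unions or intersections are taken are its \emph{gates}. A gate is \emph{wide} if $r\geq3$. Its \emph{colour} is $\sigma$ for an intersection and $-\sigma$ for a union. A formula is \emph{closed}, or \emph{open}, if all its atoms are. Like boxes, formulas also stand for the sets they define. By De Morgan's laws, the complement $\varphi^c$ of a formula is a formula of the opposite sign, with the same gates \emph{and the same colours}.

A non-empty finite union of formulas of sign $\sigma$, with mutually incomparable roots below $\nu$, is regarded as a formula with root $\nu$, all additional gates being unions. If $E$ assigns to each atom $O$ of $\psi$ a formula $E(O)$ with the same root and sign, then $\psi[E]$ is the formula obtained by substitution. As a set, it is monotone in the sets $E(O)$ and commutes with increasing unions.

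A \emph{colouring} is a finitely supported function $d$ from the nodes to $\{-1,0,1\}$. A colouring $d'$ \emph{extends} $d$ if $d'=d$ wherever $d\neq0$.

\begin{fact}\label{fact:boxes}
Let $\varphi$ be a closed formula such that each wide intersection gate $\nu$ has colour $d(\nu)$. Write $\varphi$ as a union of boxes, by choosing one operand at each union gate. For each of these boxes and each node $\nu$, at most two children of $\nu$ have below them an atom of the box with sign different from $d(\nu)$.
\end{fact}

\begin{proof}
If the box has atoms below three children of $\nu$, then $\nu$ is a wide intersection gate. So $d(\nu)$ is the sign of $\varphi$, which is the sign of all its atoms.
\end{proof}

Consider a finite family $\Q$ of boxes, a finite family $\Psi$ of open formulas, and a colouring $d$. The \emph{closed atoms} of these data are the atoms of the boxes; the \emph{open atoms} and the \emph{roots} are those of the members of $\Psi$. Given $Q\in\Q$, a child $\mu$ of a node $\nu$ is \emph{exceptional} if at least one of the following holds:
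\begin{itemize}
\item an atom of $Q$ with sign different from $d(\nu)$ lies below $\mu$;
\item $\mu$ is the root of a member of $\Psi$ with sign different from $d(\nu)$;
\item some root lies strictly below $\mu$.
\end{itemize}
Every child that is mixed for $Q$ is exceptional.

\begin{definition}
A \emph{cell} of level $m\in\N$ is a set $P=\bigl(\bigcup_{Q\in\Q}Q\bigr)\cap\bigcap_{\psi\in\Psi}\psi$, given with data $(\Q,\Psi,d)$ such that all boxes are consistent and:
\begin{enumerate}[label={\rm(C\arabic*)}]
\item all roots have height at least $m$, and each node is below the root of at most three members of $\Psi$;
\item each wide gate $\nu$ of a member of $\Psi$ has colour $d(\nu)$, and $d\neq\sigma$ at all nodes below an open atom of sign $\sigma$;
\item if a closed atom $\CC(\mu,\sigma',b)$ is comparable with an open atom $\OO(\nu,\sigma,a)$, then $\sigma'(b-a-\sigma\e)>0$ for all sufficiently small $\e>0$;
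\item for each $Q\in\Q$, each node $\nu$ has at most $\min\{13m+6,s(|\nu|)\}$ exceptional children.
\end{enumerate}
The cell is \emph{reduced} if, in addition:
\begin{enumerate}[label={\rm(R\arabic*)}]
\item distinct members of $\Psi$ have incomparable roots, $d=0$ below the open atoms, and (C4) holds with $13m$ in place of $13m+6$;
\item no closed atom is comparable with an open atom.
\end{enumerate}
\end{definition}

Both $\emptyset$ and $C(\Omega)$ are reduced cells, with no atoms at all.

\begin{remark}\label{rmk:count}
We shall replace the data of a cell of level $m$ by new data of the following kind. The new colouring extends the old one, and each new box is an old box with some atoms added. All added atoms and all new roots lie below old roots, or at nodes of the form $(l)$, which are not children of any node. Suppose that a child $\mu$ of $\nu$ is exceptional for a new box, but not for the old box it came from. Then $\mu$ is comparable with an old root, and no old root is strictly below $\mu$. So $\mu$ is an old root, or $\nu$ is below an old root. In both cases $|\nu|\geq m-1$, and hence $s(|\nu|)\geq13m+13$. To verify (C4) we therefore only need to count the newly exceptional children of such nodes.
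\end{remark}

\begin{lemma}\label{lem:split}
Every cell is a countable disjoint union of reduced cells.
\end{lemma}

\begin{proof}
Let $P$ be a cell of level $m$ with data $(\Q,\Psi,d)$, and put $F\coloneqq\bigcup_{Q\in\Q}Q$. We first describe a \emph{splitting} of $P$ into cells of level $m+1$ that satisfy (R1). If $\Psi=\emptyset$, then $P$ is itself such a cell, so assume that $\Psi\neq\emptyset$.

\smallskip\noindent\emph{Step 1: exhausting the open atoms.}
Fix $\e_0>0$ such that the inequalities in (C3) hold for $0<\e\leq\e_0$. Fix $h$ greater than the heights of all atoms of the cell and of all nodes in the support of $d$. Atoms of different members of $\Psi$ are regarded as different. A \emph{state} $E$ assigns to each open atom $O=\OO(\nu,\sigma,a)$ a non-empty finite union $E(O)$ of atoms
\[ \CC(\lambda,\sigma,a+\sigma\e),\qquad\lambda\text{ below }\nu,\quad|\lambda|\geq h,\quad0<\e\leq\e_0, \]
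in such a way that the atoms used, for all $O$ together, are mutually incomparable. A \emph{move} passes from one state to another, either by adding one atom or by replacing the node $\lambda$ of one atom with a child $\lambda'$.

By finitely many moves of the second kind we can bring all atoms to a common large height. This makes room for a new atom below any prescribed node. Hence there is a sequence of states $E_0,E_1,\dots$, each obtained from the previous one by a move, in which, for each $O$, atoms with arbitrarily small $\e$ are added to $E_n(O)$ below every node below $O$. By continuity, the sets $E_n(O)$ increase to $O$. So the sets $P_n\coloneqq F\cap\bigcap_{\psi\in\Psi}\psi[E_n]$ increase to $P$. The pieces of the splitting are $P_0$ and the sets $P_n\setminus P_{n-1}$.

\smallskip\noindent\emph{Step 2: the data of the pieces.}
For $P_0$ we use no open formulas and keep $d$. Let $n\geq1$, and suppose that the $n$th move takes place at the node $\lambda$ and concerns $\psi\in\Psi$, with root $\rho$ and sign $\sigma$. Then
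\[ P_n\setminus P_{n-1}=F\cap\bigcap_{\psi'\neq\psi}\psi'[E_n]\cap\bigl(\psi[E_n]\setminus\psi[E_{n-1}]\bigr). \]
Let $\varphi$ be whichever of $\psi[E_n]$ and $\psi[E_{n-1}]$ has an atom at $\lambda$. At each gate of $\varphi$ on the path from $\rho$ to $\lambda$, consider the operands off the path. Keep them if the gate is an intersection, and complement them if it is a union. We call the results \emph{side formulas}. The sign of a side formula is the colour of the gate it comes from. By induction along the path, $\psi[E_n]\setminus\psi[E_{n-1}]$ is the intersection of all side formulas with
\[ \CC(\lambda,\sigma,a')\qquad\text{or}\qquad\CC(\lambda',\sigma,a')\cap\bigcup_{\lambda''\neq\lambda'}\OO(\lambda'',-\sigma,a'), \]
according to the kind of move. Here $a'$ is the threshold of the atom concerned, and $\lambda''$ runs over the other children of $\lambda$.

The new open formulas are the open side formulas and, in the second case, the displayed union, which has root $\lambda$. Define $d'\coloneqq-\sigma$ at the gates of $\varphi$ that lie below atoms of $\psi$, put $d'(\lambda)\coloneqq\sigma$ in the second case, and let $d'\coloneqq d$ elsewhere. By (C2) and the choice of $h$, $d'$ extends $d$.

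For every piece, the new boxes are obtained by expanding the intersection of $F$ with all the closed formulas that appear, as in Fact~\ref{fact:boxes}. The new closed atoms are incomparable with each other and with the new open atoms. If an old closed atom $\CC(\mu,\sigma',b)$ is comparable with an atom of a state that has threshold $a'$, then
\begin{equation}\label{eq:safe}
\sigma'(b-a')>0
\end{equation}
by the choice of $\e_0$. So the inconsistent boxes define the empty set, and we discard them. Inequality \eqref{eq:safe} also gives (C3).

The new roots are mutually incomparable and strictly below $\rho$. All wide gates of the new open formulas have colour $d'$, and $d'=0$ below the new open atoms. It remains to count the newly exceptional children of a node $\nu$, using Remark~\ref{rmk:count}. Among the old roots, only $\rho$ can become exceptional through the formula rooted there, since the other formulas keep their signs. Each $\psi'\neq\psi$ with $\nu$ below its root contributes at most two children, by Fact~\ref{fact:boxes}. The same bound holds for $\psi$ if $\nu$ is below $\rho$:
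\begin{itemize}
\item a gate on the path gains its child on the path and, only if it is not wide, at most one more;
\item the node $\lambda$ gains at most $\lambda'$;
\item a node below the root of a side formula gains at most two if that formula is closed, and none if it is open.
\end{itemize}
By (C1) the total is at most $1+3\cdot2=7$, and the same bound holds for $P_0$. As $13m+6+7=13(m+1)$, all pieces are cells of level $m+1$ satisfying (R1).

\smallskip\noindent\emph{Step 3: obtaining} (R2).
Let $n_0$ bound the heights of the closed atoms of $P$. Split $P$, then split every piece, and so on, $n_0+1$ times in all. Let $P''$ be a final piece, obtained by splitting $P'$, and suppose that a closed atom $\alpha=\CC(\mu,\sigma',b)$ of $P''$ is comparable with an open atom of $P''$. Closed atoms added in a splitting are incomparable with the open atoms created in it, and hence with all later open atoms. So $\alpha$ is a closed atom of $P$, and $|\mu|\leq n_0$.

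In the notation of Step 2 for $P'$, we have $P''\subseteq\psi[E_n]\setminus\psi[E_{n-1}]$, and all open atoms of $P''$ lie below $\rho$. Since $|\rho|>n_0$, the node $\rho$ is below $\mu$. By \eqref{eq:safe}, a function in $\alpha$ belongs to all atoms of $\psi[E_n]$ and $\psi[E_{n-1}]$ if $\sigma=\sigma'$, and to none of them otherwise. In either case it is not in $P''$. We may therefore discard all boxes containing such an atom $\alpha$ without changing $P''$. This gives (R2).
\end{proof}

\begin{lemma}\label{lem:cover}
Let $P$ be a reduced cell, let $R>0$, and let $A_0,A_1,\dots$ be disjoint infinite subsets of $\N$. There are layers $\omega_N=(\Q_N,h_N,\I_N,L_N,R)$, $N\geq0$, with $h_N\in A_N$ and $L_N\subseteq A_N$, and a partition $(S_N)_{N\geq0}$ of $P$, with the following properties. We write $H_N\coloneqq H_{\omega_N}$, $\Gamma_N\coloneqq\Gamma_{\omega_N}$, and $S_{-1}=S_{-2}=\emptyset$.
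\begin{enumerate}
\item $H_N\subseteq S_{N-2}\cup S_{N-1}\cup S_N$.
\item If $x\in S_N\setminus H_N$, then $W_I(x)>2K(h_N)R$ for some $I\in\I_N$.
\item $P\setminus\bigcup_N\bigl((S_N\cup H_N)\cap\Gamma_N\bigr)$ is a countable disjoint union of cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ have level $m$ and data $(\Q,\{\psi_1,\dots,\psi_q\},d)$. Put $F\coloneqq\bigcup_{Q\in\Q}Q$ and $\Phi[E]\coloneqq F\cap\bigcap_j\psi_j[E]$. Let $L_N$ consist of the elements of $A_N$ that exceed $m$ and the first entries of all nodes occurring in the data, including the support of $d$. Choose $h_0\in A_0$ greater than $h_*$ and than the heights of all atoms of $P$, and put $\I_0\coloneqq\emptyset$. Note that the open atoms of $P$ are mutually incomparable.

\smallskip\noindent\emph{Step 1: a construction below each open atom.}
Fix an open atom $O=\OO(\nu,\sigma,a)$. List the nodes below $\nu$ as $\lambda_1,\lambda_2,\dots$, each infinitely often. We construct finite sets $\I_N(O)$ of nodes of height $h_N$, and finite sets $\M_N$ of mutually incomparable closed atoms of height at most $h_N+2$, all below $\nu$. We start with $\I_0(O)=\M_0=\M_{-1}=\emptyset$. At step $N\geq1$ choose $h_N\in A_N$, the same for all $O$, such that
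\[ h_N>\max\{h_{N-1}+2,|\lambda_N|,|\lambda_{N+1}|\},\quad k(h_N-1)>|\M_{N-2}|+1,\quad4^{-N}k(h_N)\geq2K(h_N)R. \]
Form $\I_N(O)$ by picking one node of height $h_N$ below each atom of $\M_{N-2}$, and one below $\lambda_N$, none of them below a member of $\I_{N-1}(O)$. By the second inequality, below each node of height less than $h_N$ there is a node of height $h_N$ that is not in $\I_N(O)$. This makes the choice at the next step possible. It also allows us to define $\M_N'$ from $\M_{N-1}$ as follows: whenever a member of $\I_N(O)$ lies below the node $\mu$ of an atom, replace $\mu$ with a node of height $h_N$ that is below $\mu$ and not in $\I_N(O)$. Finally, put
\begin{gather*}
\V_N\coloneqq\{\CC(Ii2,\sigma,a+\sigma4^{-N})\colon I\in\I_N(O),\ i\leq k(h_N)\},\qquad\M_N\coloneqq\M_N'\cup\V_N,\\
G_N(O)\coloneqq\bigcup_{I\in\I_N(O)}\ \bigcap_{i\leq k(h_N)}\OO(Ii1,\sigma,a+2\sigma4^{-N}).
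\end{gather*}
For $N\geq1$, let $M_N(O)$ and $M'_{N+1}(O)$ be the unions of the atoms in $\M_N$ and $\M'_{N+1}$. These and $G_N(O)$ are formulas with root $\nu$. We call $\e$ the \emph{offset} of the threshold $a+\sigma\e$. For $N\geq1$ the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Members of $\I_N(O)$ are incomparable with members of $\I_{N+1}(O)$.
\item In each of $\M_N$, $\M'_{N+1}$, and $\M_{N+1}$, the atoms comparable with a member of $\I_N(O)$ are exactly those of $\V_N$.
\item Each atom of $\M_N$ or $\M'_{N+1}$ has offset at least $4^{-N}$. Below it there are at most two members of $\I_{N+1}(O)$ and at most two of $\I_{N+2}(O)$.
\item $M_N(O)\subseteq M'_{N+1}(O)\subseteq M_{N+1}(O)$, $\bigcup_NM_N(O)=O$, and $M_N(O)\subseteq G_{N+2}(O)$.
\end{enumerate}
Indeed, (a) and (b) hold by construction. For the claim about $\I_{N+1}(O)$ in (c), note that an atom of $\M_N$ lies below an atom of $\M_{N-1}$ or belongs to $\V_N$. In (d), the union is $O$ because each node below $\nu$ has atoms of $\V_N$ below it for infinitely many $N$. The last inclusion holds because each atom of $\M_N$ has a member of $\I_{N+2}(O)$ below it.

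\smallskip\noindent\emph{Step 2: the layers.}
Let $\I_N\coloneqq\bigcup_O\I_N(O)$, where each member of $\I_N(O)$ carries the sign of $O$. Put $S_0=H_0\coloneqq\Phi[M_1]$ and, for $N\geq1$,
\[ S_N\coloneqq\Phi[M_{N+1}]\setminus\Phi[M_N],\qquad H_N\coloneqq\Phi[M_{N+1}]\cap\bigcup_j\psi_j[G_N]^c. \]
By (d), the sets $S_N$ partition $P$, and $H_N\cap\Phi[M_{N-2}]=\emptyset$ for $N\geq3$. This gives (i).

If $x\in S_N\setminus H_N$, then $N\geq1$ and $x\in\Phi[G_N]\setminus\Phi[M_N]$. By monotonicity, $x\in G_N(O)\setminus M_N(O)$ for some $O=\OO(\nu,\sigma,a)$. So there is $I\in\I_N(O)$ such that, for all $i$,
\[ \max_{[Ii1]}\sigma(x-a)>2\cdot4^{-N}\qquad\text{and}\qquad\min_{[Ii2]}\sigma(x-a)<4^{-N}. \]
Hence $W_I(x)>4^{-N}k(h_N)$, which proves (ii).

Let $\Q_N$ be the family of boxes obtained by expanding $H_N$. Each consists of a box from $\Q$, at most one atom of $\M_{N+1}$ for each $O$, and at most one atom with node of the form $Ii1$ for each $I\in\I_N$. So (L1) and (L3) hold, while (L2) and consistency follow from (b) and (R2). To check sparseness, extend $d$ by giving the wide gates of all $G_N(O)$ their own colours; for $N=0$ keep $d$. By Fact~\ref{fact:boxes}, a node below a root gains at most four exceptional children. Moreover, at most one root becomes exceptional. By (R1) and Remark~\ref{rmk:count}, each node $\nu$ then has at most $s(|\nu|)$ exceptional children. So the boxes are sparse, and $\omega_N$ is a layer.

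\smallskip\noindent\emph{Step 3: the remainder.}
By (i), the part of the set in (iii) that lies in $S_N$ is the disjoint union of the four sets
\[ S_N\cap\Gamma_N^c\cap Y_1\cap Y_2,\qquad\text{where}\quad Y_r=\bigcap_j\psi_j[G_{N+r}]\quad\text{or}\quad Y_r=\Gamma_{N+r}^c\cap\bigcup_j\psi_j[G_{N+r}]^c. \]
Partition each $\Gamma_{N'}^c$ that occurs here into the sets
\[ \OO(l,-1,-R)\cap\bigcap_{l'\in L_{N'},\ l'<l}\CC(l',1,-R),\qquad l\in L_{N'}. \]
If $N\geq1$, also partition $S_N$ into the $2q$ sets
\[ F\cap\bigcap_{j\leq j_0}\psi_j[E']\cap\bigcap_{j>j_0}\psi_j[E]\cap\psi_{j_0}[E]^c, \]
where $1\leq j_0\leq q$ and $(E,E')$ is $(M_N,M'_{N+1})$ or $(M'_{N+1},M_{N+1})$. We show that each of the resulting countably many pieces is a cell of level $m$. For $N=0$, take $E'=M_1$ and omit all references to $E$ and $j_0$.

The open formulas of a piece are $\psi_{j_0}[E]^c$, the formulas $\psi_j[G_{N+r}]$ that occur, and at most three atoms $\OO(l,-1,-R)$ with distinct $l$. So (C1) holds. Its boxes are obtained by expanding everything else.

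Define $d'$ below each $O$, of sign $\sigma$, as follows. It equals $\sigma$ on $\I_{N+1}(O)\cup\I_{N+2}(O)$, and $-\sigma$ at the wide union gates of $E(O)$, $G_{N+1}(O)$, and $G_{N+2}(O)$. Elsewhere let $d'\coloneqq d$. This is unambiguous, by (a) and because the gates of $E(O)$ have height less than $h_{N+1}$. By (R1), $d'$ extends $d$. All wide gates of the open formulas, and all wide intersection gates of the closed ones, have colour $d'$. Below the atoms of $G_{N+r}(O)$, and below the atoms $\OO(l,-1,-R)$, we have $d'=0$. By (c), no wide union gate of $G_{N+r}(O)$ lies below an atom of $E(O)$, so $d'\neq-\sigma$ there. This proves (C2).

We turn to (C3) and consistency. By (R2) and the choice of the sets $L_{N'}$, we only need to compare new atoms below the same $O$. By symmetry, let $\sigma=1$. Comparable atoms of $E(O)$ and $E'(O)$ have the same threshold. Atoms of $G_{N+1}(O)$ are incomparable with atoms of $G_{N+2}(O)$. If an atom of $E(O)$ or $E'(O)$ is comparable with an atom of $G_{N+r}(O)$, then it is not in $\V_{N+1}$, so by (c) it has the larger threshold of the two. It follows that the inconsistent boxes define the empty set, and we discard them. It also follows that a closed atom and a comparable open atom are in one of three positions:
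\begin{itemize}
\item their signs are $1$ and $-1$ respectively, and their thresholds are equal;
\item both signs are $1$, and the closed atom has the larger threshold;
\item both signs are $-1$, and the closed atom has the smaller threshold.
\end{itemize}
In each case (C3) holds.

Finally, a new box uses at most three closed formulas with any given old root. So a node below that root gains at most six exceptional children, by Fact~\ref{fact:boxes}. The root of $\psi_j$ becomes exceptional only through a complemented formula rooted there, which for a given box happens for at most three values of $j$. As the old roots are incomparable, the parent of a root is not below a root. Thus (C4) follows from (R1) and Remark~\ref{rmk:count}.
\end{proof}

\subsection{The covering}
\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $\theta\geq\frac12$. Fix mutually disjoint infinite sets $A_{w,N}\subseteq\N$, where $w$ runs over the finite sequences in $\N$ and $N\geq0$. We define reduced cells $P_w$, starting from $P_\emptyset\coloneqq C(\Omega)$. Given $P_w$, apply Lemma~\ref{lem:cover} with the sets $A_{w,N}$ and with $R=R_w\coloneqq1+\operatorname{length}(w)$. We obtain layers $\omega_{w,N}$ and sets $S_{w,N}$, $H_{w,N}$, $\Gamma_{w,N}$. By Lemma~\ref{lem:split}, there are mutually disjoint, possibly empty, reduced cells $P_{wn}$ such that
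\begin{equation}\label{eq:rec}
P_w\setminus\bigcup_N\bigl((S_{w,N}\cup H_{w,N})\cap\Gamma_{w,N}\bigr)=\bigcup_{n\in\N}P_{wn}.
\end{equation}
Apply Proposition~\ref{prop:norm} to all the layers $\omega_{w,N}$. It gives a norm $\nn\cdot$, a map $T$, and boundedly finite families $\B_{w,N}$ of balls with union $T^{-1}(H_{w,N}\cap\Gamma_{w,N})$. We show that the countable family $\B\coloneqq\bigcup_{w,N}\B_{w,N}$ is a star-finite covering.

The set $\bigcup_N(H_{w,N}\cap\Gamma_{w,N})$ lies in $P_w$ and is disjoint from all $P_{wn}$. Hence these sets are mutually disjoint as $w$ varies. By Lemma~\ref{lem:cover}(i), a ball in $\B_{w,N}$ can only meet balls from the families $\B_{w,N'}$ with $|N-N'|\leq2$. These families are boundedly finite, so $\B$ is star-finite.

By Lemma~\ref{lem:cover}(ii) and Proposition~\ref{prop:norm}(i), if $Tx\in S_{w,N}\cap\Gamma_{w,N}$ then $Tx\in H_{w,N}$, and so $x$ is covered. Suppose that some $x$ is not covered. By \eqref{eq:rec}, $Tx\in P_w$ for sequences $w$ of every length. Take such a $w$ with $R_w\geq\nn x$, and let $N$ be such that $Tx\in S_{w,N}$. Since $\|Tx\|_\infty\leq R_w$, we also have $Tx\in\Gamma_{w,N}$. So $x$ is covered, a contradiction.
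\end{proof}

\section{Star-\texorpdfstring{$2$}{2}-finite tilings in countable dimension}\label{sec:C}
The proof of Theorem~\ref{C} draws on three earlier ideas. As in \cite{Klee}, each ball is centred in a new direction. As in \cite{MZ}, a convex set with one open side is cut into a chain of slabs. As in \cite{DSV,DRSS}, we cover one finite-dimensional subspace at a time. In addition, we extend the norm at each step so that the slabs become sections of balls.

\begin{lemma}\label{lem:slabs}
Every open subset of a finite-dimensional normed space is the union of a countable star-$2$-finite family of non-empty compact convex sets of diameter at most $1$.
\end{lemma}

\begin{proof}
The set is a countable disjoint union of half-open dyadic cubes of diameter at most $1$. Each has the form $C\cap\{f_1>0,\dots,f_p>0\}$, where $C$ is compact and convex and the $f_i$ are affine. The set $\{f>0,\ g>0\}$ is the disjoint union of the sets $\{2^nf\leq g<2^{n+1}f\}$, $n\in\mathbb Z$, each of which involves only one strict inequality. So we can reduce to $p=1$. In that case take the non-empty sets $C\cap\{2^n\leq f_1\leq2^{n+1}\}$, $n\in\mathbb Z$.
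\end{proof}

\begin{lemma}\label{lem:ext}
Let $(A_i)$ be a family of non-empty convex sets of diameter at most $1$ in a normed space $\Y$, and adjoin to $\Y$ new linearly independent vectors $c_i$. The formula
\[ \Bigl\|y+\sum t_ic_i\Bigr\|\coloneqq\sum|t_i|+\dist\Bigl(0,\ y+\sum t_iA_i\Bigr) \]
defines a norm that extends the norm of $\Y$. Moreover, $\|c_i-y\|=1+\dist(y,A_i)$ for $y\in\Y$, and $\|c_i-c_j\|=2+\dist(A_i,A_j)$ for $i\neq j$.
\end{lemma}

\begin{proof}
Only the triangle inequality needs proof. It suffices to find, for $s,t\in\R$ and $p,q\in A_i$, a point $r\in A_i$ with $\|sp+tq-(s+t)r\|\leq|s|+|t|-|s+t|$. If $st\geq0$, use convexity. If $st<0$ and, say, $|s|\geq|t|$, take $r=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We construct increasing sequences of normed spaces $\X_m$ of at most countable dimension, of sets $C_m\subseteq\X_m$, and of finite-dimensional subspaces $E_m\subseteq\X_m$. We start from $\X_0=\R$, $C_0=\emptyset$, and $E_{-1}=\emptyset$, and maintain the following conditions:
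\begin{enumerate}[label={\rm(\alph*)}]
\item the unit balls centred in $C_m$ cover $E_{m-1}$;
\item for each finite-dimensional $E\subseteq\X_m$, all but finitely many $c\in C_m$ satisfy $\|x-c\|\geq1$ for all $x\in E$, with equality only if $x\in E_{m-1}$.
\end{enumerate}
Given $\X_m$, fix a sequence of non-zero vectors spanning it. Let $E_m$ be spanned by the first $m+1$ terms of the sequences fixed for $\X_0,\dots,\X_m$. By (a) and (b), the set $E_m\setminus\bigcup_{c\in C_m}B(c,1)$ is open in $E_m$. Write it as $\bigcup_iA_i$ by Lemma~\ref{lem:slabs}. Let $\X_{m+1}$ be the extension of $\X_m$ given by Lemma~\ref{lem:ext}, and let $C_{m+1}\coloneqq C_m\cup\{c_i\}_i$. Since $A_i\subseteq B(c_i,1)$, condition (a) persists.

For (b), let $E\subseteq E'+\spn\{c_i\colon i\in F\}$, where $F$ is finite and $E'$ is a finite-dimensional subspace with $E_m\subseteq E'\subseteq\X_m$. Let $x=y+\sum_{i\in F}t_ic_i\in E$. If $c\in C_m$, then $\|x-c\|\geq\sum|t_i|+\dist(c,E')$. So each $c$ that satisfies the conclusion of (b) for $E'$ satisfies it for $E$. If $j\notin F$, then $\|x-c_j\|\geq1$, with equality only if $x\in A_j\subseteq E_m$. Thus (b) persists.

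Let $\X\coloneqq\bigcup_m\X_m=\bigcup_mE_m$. Its dimension is $\aleph_0$, since infinitely many sets $A_i$ are needed to cover $E_0=\R$. By (a), the unit balls centred in $\bigcup_mC_m$ cover $\X$. A centre $c_i$ and an earlier centre $c$ satisfy $\|c_i-c\|=1+\dist(c,A_i)>2$, by compactness. Two centres added at the same step satisfy $\|c_i-c_j\|\geq2$, with equality only if $A_i\cap A_j\neq\emptyset$. So these balls form a star-$2$-finite tiling.
\end{proof}

\begin{remark}
No non-trivial separable normed space has a star-$1$-finite covering by balls. Merging the pairs of balls that meet would give a countable partition of the space into bounded closed sets. Its trace on a long segment contradicts Sierpi\'nski's theorem that a continuum has no non-trivial countable partition into closed sets \cite[Theorem~6.1.27]{Eng}.
\end{remark}

\end{document}
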